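\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CV}{\mathcal{CV}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A short proof of the core variety theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite dimensional space of Borel functions that contains a strictly positive function. Blekherman and Fialkow proved that a nonzero functional $L\in V^*$ has, up to sign, a representing measure exactly when its core variety is nonempty, and that the core variety is then the union of the supports of the finitely atomic representing measures. We give a self-contained proof, about a page long, that uses no convex geometry. Working in the kernel of $L$, we choose the atoms by compactness and find their weights by minimizing a sum of exponentials. The proof also shows that the Hausdorff and Radon hypotheses in the last part of the theorem are unnecessary.
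\end{abstract}

\maketitle

\section{Introduction}

Fix a nonempty $T_1$ space $S$ and a finite dimensional vector space $V$ of real Borel functions on $S$. A positive Borel measure $\mu$ on $S$ \textit{represents} a functional $L\in V^*$ if every $f\in V$ is $\mu$-integrable and $\int f\,d\mu=L(f)$. The generalized truncated moment problem is to decide which functionals have a representing measure.

In the classical case, $S$ is a closed subset of $\RR^n$ and $V$ consists of the polynomials of degree at most $d$. A functional with a representing measure must be nonnegative on nonnegative functions. This condition is sufficient for compact $S$, but not in general (cf.\ \cite{CF}). Fialkow \cite{F} introduced a finer test, based on a set called the \textit{core variety} of $L$, which must be nonempty if $L\neq0$ has a representing measure. Blekherman and Fialkow \cite{BF} proved the converse, in the generality above, and showed that the core variety consists of the possible atoms. For functionals already known to have a representing measure, this description of the atoms was found independently by di Dio and Schm\"udgen \cite{DS}. For continuous functions on locally compact spaces, see also \cite[Chapter 18]{Sch1} and \cite[Theorems 10.6 and 10.7]{Sch2}.

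The proofs in \cite{BF} and \cite{DS} go through the geometry of the moment cone. One shows that $L$ induces a well-defined, strictly positive functional on the restrictions of $V$ to the core variety. Such a functional is interior to the dual of the cone of nonnegative functions. By the separation theorem, this dual cone is the closure of the moment cone, and a convex set has the same interior as its closure. Finally, one subtracts a small multiple of a point evaluation to obtain a prescribed atom. The argument of \cite{DS} also invokes Richter's theorem \cite{Ri}.

In this note we replace that whole chain by one minimization. The core variety depends only on $\ker L$. Moreover, a measure that annihilates $\ker L$ represents a multiple of $L$. So it is enough to produce positive weights that annihilate $\ker L$, and the equation for a critical point of $p\mapsto\sum_x e^{-p(x)}$ says exactly that the weights $e^{-p(x)}$ do so. Apart from linear algebra and the basic properties of the integral, we use only that closed bounded subsets of $\RR^n$ are compact and that a derivative vanishes at a minimum.

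The ingredients have earlier sources. Lemma \ref{lemma:iteration} is a shortened form of the dimension count and the null set induction in \cite{BF}. For a finite set, Lemma \ref{lemma:weights} is essentially Stiemke's theorem \cite{St}. For infinite sets, statements of this kind are known in mathematical finance: see Burzoni, Frittelli, Hou, Maggis and Ob\l\'oj \cite[Proposition 2.5]{BFHMO}. That paper and \cite{BFM} also use an iterative removal of points that parallels the construction of the core variety. Minimizing exponentials is the method of Rogers \cite{Ro} for constructing martingale measures, and it gives a well-known proof of Gordan's theorem \cite[Section 2.2]{BoL}. In the moment problem, Blekherman and Lasserre \cite{BL} use a related entropy method, with a reference measure, to describe the interior of the moment cone. Our contribution is to see that this method, applied to $\ker L$ after a routine compactness argument, proves the full core variety theorem. Numbered references to \cite{BF} and \cite{BFHMO} follow the arXiv versions.

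\subsection{Main Results}

As in \cite{BF}, we assume that $V$ contains a strictly positive function $\rho$. For $T\subseteq V$, write $\Z(T)$ for the set of points of $S$ at which every member of $T$ vanishes. Given $L\in V^*$, put $S_0=S$ and, for $i\ge0$,
$$N_i=\{p\in\ker L \,\mid\, p\ge 0 \text{ on } S_i\},\qquad S_{i+1}=\Z(N_i).$$
The \textit{core variety} of $L$ is $\CV(L)=\bigcap_{i\ge0}S_i$. Note that $\CV(-L)=\CV(L)$.

The \textit{support} of a measure is the set of points all of whose open neighborhoods have positive measure. A measure is \textit{finitely atomic} if it has the form $\sum_{x\in F}a_x\delta_x$, with $F$ finite and all $a_x>0$. Because $S$ is $T_1$, the support of such a measure is $F$.

We prove the following form of \cite[Theorem 2.10]{BF}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $L\in V^*$ be nonzero.
\begin{enumerate}
\item If $\CV(L)=\emptyset$, then $L$ has no representing measure.
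\item If $\CV(L)\ne\emptyset$, then $L(\rho)\neq0$. Choose the sign of $L$ so that $L(\rho)>0$. Then $L$ has a representing measure, and $\CV(L)$ is the union of the supports of its finitely atomic representing measures. If the functions in $V$ are continuous, then $\CV(L)$ is also the union of the supports of all representing measures and, when $S$ is Hausdorff, of all Radon representing measures.
\end{enumerate}
\end{thm*}

The assertion about all representing measures is slightly stronger than the one in \cite{BF}, which concerns measures that vanish off their supports. The proof also shows that every sufficiently large finite subset of $\CV(L)$ is exactly the support of a representing measure (Corollary \ref{cor:supports}).

\section{Core Variety}

The first lemma collects what we need about the iteration.

\begin{lemma}\label{lemma:iteration}
Let $L\in V^*$.
\begin{enumerate}
\item The sets $S_i$ decrease and are eventually equal to $\CV(L)$. Every $p\in\ker L$ that is nonnegative on $\CV(L)$ vanishes on $\CV(L)$.
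\item The set $\CV(L)$ is Borel, and it is closed if the functions in $V$ are continuous. Every measure $\mu$ representing $L$ satisfies $\mu(S\setminus\CV(L))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S_1\subseteq S_0$. If $S_{i+1}\subseteq S_i$, then $N_i\subseteq N_{i+1}$, and so $S_{i+2}\subseteq S_{i+1}$. Thus the $S_i$ decrease and the subspaces $\spn N_i$ increase. As $\dim V<\infty$, these subspaces are eventually constant, and so are the sets $S_{i+1}=\Z(\spn N_i)$. Take $k$ with $\CV(L)=S_k=S_{k+1}$. If $p\in\ker L$ is nonnegative on $S_k$, then $p\in N_k$, so $p$ vanishes on $S_{k+1}$.

(2) Choose $p_1,\dots,p_m\in N_i$ spanning $\spn N_i$. Then $S_{i+1}=\Z(\{p_1,\dots,p_m\})$, which is Borel, and closed if the $p_j$ are continuous. Suppose that $\mu(S\setminus S_i)=0$, as is the case for $i=0$. Each $p_j$ is then nonnegative almost everywhere and has integral $L(p_j)=0$, so it vanishes almost everywhere. Hence $\mu(S\setminus S_{i+1})=0$. By induction this holds for $S_k=\CV(L)$.
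\end{proof}

The second lemma produces the atoms and their weights.

\begin{lemma}\label{lemma:weights}
Let $W$ be a finite dimensional space of real functions on a set $K$, and suppose that every nonzero $p\in W$ takes a negative value. Then there is a finite set $F_0\subseteq K$ with the following property. For every finite set $F$ with $F_0\subseteq F\subseteq K$, there is $q\in W$ such that
$$\sum_{x\in F}e^{-q(x)}\,p(x)=0\qquad\text{for all } p\in W.$$
\end{lemma}

\begin{proof}
We may assume that $W\ne\{0\}$. Fix a norm on $W$. By hypothesis, the open sets $\{p\in W\mid p(x)<-\varepsilon\}$, where $x\in K$ and $\varepsilon>0$, cover the unit sphere. Passing to a finite subcover and scaling, we get a finite set $F_0\subseteq K$ and one $\varepsilon>0$ such that each $p\in W$ satisfies $p(x)\le-\varepsilon\|p\|$ at some $x\in F_0$. For finite $F$ with $F_0\subseteq F\subseteq K$, it follows that
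$$\Phi(p):=\sum_{x\in F}e^{-p(x)}\ \ge\ e^{\varepsilon\|p\|}\qquad(p\in W).$$
So the continuous function $\Phi$ tends to infinity with $\|p\|$, and it attains its minimum at some $q\in W$. For every $p\in W$,
\[
0=\frac{d}{dt}\Big|_{t=0}\Phi(q+tp)=-\sum_{x\in F}e^{-q(x)}\,p(x).\qedhere
\]
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{thm:main}
Let $L\in V^*$ be nonzero.
\begin{enumerate}
\item If $\CV(L)=\emptyset$, then $L$ has no representing measure.
\item If $\CV(L)\ne\emptyset$, then $L(\rho)\neq0$. Choose the sign of $L$ so that $L(\rho)>0$. Then $L$ has a representing measure, and $\CV(L)$ is the union of the supports of its finitely atomic representing measures. If the functions in $V$ are continuous, then $\CV(L)$ is also the union of the supports of all representing measures and, when $S$ is Hausdorff, of all Radon representing measures.
\end{enumerate}
\end{theorem}

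\begin{proof}
Write $K=\CV(L)$.

(1) By Lemma \ref{lemma:iteration}(2), a representing measure would be zero, whereas $L\ne0$.

(2) If $L(\rho)=0$, then $\rho\in N_0$ and $S_1=\emptyset$. So $L(\rho)\ne0$, and we choose the sign so that $L(\rho)>0$. Let $s\in K$. By Lemma \ref{lemma:iteration}(1), Lemma \ref{lemma:weights} applies to $W=\{p|_K \mid p\in\ker L\}$. With $F=F_0\cup\{s\}$, it gives a measure
$$\nu=c\sum_{x\in F}e^{-q(x)}\,\delta_x$$
that annihilates $\ker L$, whatever the constant $c>0$. Since $\rho>0$ on $F$, we can choose $c$ so that $\int\rho\,d\nu=L(\rho)$. Then $\nu$ represents $L$ on $\ker L+\RR\rho=V$, and $s$ lies in its support.

Conversely, let $\mu$ represent $L$. By Lemma \ref{lemma:iteration}(2), $S\setminus K$ is $\mu$-null, so it contains no point of positive mass. This proves the assertion about finitely atomic measures. If the functions in $V$ are continuous, then the null set $S\setminus K$ is open, so it misses the support of $\mu$. The last two assertions follow, because the finitely atomic measures $\nu$ above are Radon when $S$ is Hausdorff.
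\end{proof}

The remaining statements are by-products of the argument.

\begin{cor}\label{cor:supports}
Suppose that $\CV(L)\neq\emptyset$ and $L(\rho)>0$. There is a finite set $F_0\subseteq\CV(L)$ such that every nonempty finite set $F$ with $F_0\subseteq F\subseteq\CV(L)$ is the support of a representing measure $c\sum_{x\in F}e^{-q(x)}\delta_x$, where $c>0$ and $q\in\ker L$.
\end{cor}

\begin{proof}
Use $F$ in place of $F_0\cup\{s\}$ in the construction of $\nu$.
\end{proof}

\begin{example}
Let $S=\RR$, let $V$ be the polynomials of degree at most $2$, and let $L(1)=L(x^2)=1$ and $L(x)=0$. The kernel of $L$ consists of the polynomials $p=ax+b(x^2-1)$. Since $p(0)=-b$ and $p(\pm2)=3b\pm2a$, every nonzero such $p$ is negative somewhere on $F=\{-2,0,2\}$. Hence $\CV(L)=\RR$. The function
$$\Phi(p)=e^{2a-3b}+e^{b}+e^{-2a-3b}$$
is smallest when $a=0$ and $e^{4b}=6$. Its three terms are then in the ratio $1:6:1$, which gives the representing measure $\frac18\delta_{-2}+\frac34\delta_0+\frac18\delta_2$.
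\end{example}

\begin{remark}
We did not use the theorem of Richter \cite{Ri} and Bayer and Teichmann \cite{BT}, that a functional with a representing measure has a finitely atomic one. As in \cite{BF}, it follows in the present setting. If $\mu$ represents $L\neq0$, then $\CV(L)\ne\emptyset$ and $L(\rho)=\int\rho\,d\mu>0$, so Theorem \ref{thm:main}(2) applies to $L$ itself. The usual bound of $\dim V$ atoms then comes from Carath\'eodory's theorem.
\end{remark}

\begin{remark}
Without a strictly positive function, $\CV(L)$ does not decide whether $L$ has a representing measure \cite[Remark 2.4]{BF}. Neither lemma uses $\rho$, however, and the usual homogenization gives a criterion for arbitrary $V$. Adjoin an isolated point $\omega$ to $S$, and extend each $f\in V$ by $f(\omega)=-L(f)$. Let $K$ be the core variety of the zero functional on the extended space. Then $L$ has a representing measure if and only if $\omega\in K$.

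Indeed, $\mu$ represents $L$ exactly when $\mu+\delta_\omega$ represents the zero functional, and then $\omega\in K$ by Lemma \ref{lemma:iteration}(2). Conversely, if $\omega\in K$, apply Lemma \ref{lemma:weights} to the restrictions to $K$ of the extended functions, with $F=F_0\cup\{\omega\}$. Dividing by the weight at $\omega$ gives a measure $\mu+\delta_\omega$ that represents the zero functional.
\end{remark}

\end{document}
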